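\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bd}{\mathrm{bd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Covering theorems and the Minkowski asymmetry]{Beating the symmetrization bound in the covering theorems of Goodman--Goodman and Bang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passing from a convex body $C$ to a symmetrization costs a factor linear in the Minkowski asymmetry $s(C)$. We show that two classical covering problems allow a much smaller loss. Every non-separable family of positive homothets of $C$ can be covered by one homothet whose ratio is at most $3+2\ln\frac{s(C)+1}{2}$ times the sum of their ratios. This lowers the general bound in the Goodman--Goodman problem from linear to logarithmic in the dimension. The result extends to multiply non-separable families, and for these the logarithmic order is best possible. We also show that planks covering $C$ have total relative width at least $\sqrt{2/(s(C)+1)}$.
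\end{abstract}

\maketitle

\section{Introduction and Notation}

If finitely many segments on a line have a connected union, then the length of that union is at most the sum of their lengths. This fact has two well-known generalizations to higher dimensions. Both are settled for symmetric convex bodies, and both become difficult without symmetry.

Let $\K^n$ be the family of \emph{convex bodies}, i.e., compact convex subsets of $\R^n$ with interior points. For a compact convex set $K$ and $C\in\K^n$, the \emph{circumradius} of $K$ with respect to $C$ is
\[
R(K,C)=\min\{\rho\ge0: K\subset t+\rho C \text{ for some } t\in\R^n\}.
\]
We write $K\subset^{opt}C$ if $K\subset C$ and $R(K,C)=1$. The \emph{Minkowski asymmetry} of $C$ is $s(C)=R(-C,C)$, and $C$ is \emph{Minkowski centered} if $-C\subset s(C)C$. Every body has a Minkowski centered translate. The asymmetry is continuous and takes values in $[1,n]$. It equals $1$ for symmetric bodies and $n$ for simplices (see \cite{Gr}).

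Brandenberg, von Dichter and Gonz\'alez Merino \cite{BDG} studied how the symmetrizations of a body compare in terms of its asymmetry. One of their results reads as follows.

\begin{proposition}[{\cite[Theorem 1.3 (iv)]{BDG}}]\label{prop:symm}
If $C\in\K^n$ is Minkowski centered, then
\[
\frac{C-C}{2}\subset^{opt}\frac{s(C)+1}{2}\,\bigl(C\cap(-C)\bigr).
\]
\end{proposition}

The widths of $C$ are those of $\frac{C-C}{2}$, whereas $C\cap(-C)$ is the largest $0$-symmetric set inside $C$. Hence an argument that turns information on widths into a containment in $C$ by means of symmetrization loses the factor $\frac{s(C)+1}2$, and this step cannot be improved for any $C$. We ask whether the loss belongs to the geometric problems themselves or only to the method.

The first problem goes back to Erd\H os. A finite family of convex bodies is \emph{non-separable} if every hyperplane meeting the convex hull of its union meets one of its members. More generally, we call the family \emph{$k$-fold non-separable} if every such hyperplane meets at least $k$ members. Members may be repeated, and they are counted with multiplicity. Let $\lambda_k(C)$ be the smallest number such that
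\[
R\Bigl(\conv\bigcup_{i=1}^m(x^i+\tau_iC),\,C\Bigr)\le\lambda_k(C)\cdot\frac{\tau_1+\dots+\tau_m}{k}
\]
for every $k$-fold non-separable family of homothets $x^i+\tau_iC$ with $\tau_i>0$. Taking $k$ copies of $C$ shows that $\lambda_k(C)\ge1$.

Goodman and Goodman \cite{GG} proved Erd\H os' conjecture that $\lambda_1=1$ for the disc, and they conjectured the same for every planar convex body. Bezdek and L\'angi \cite{BL} proved $\lambda_1(C)=1$ for symmetric bodies, but found a counterexample made of three triangles. They also showed $\lambda_1(C)\le n$ and asked for the size of $\sup_C\lambda_1(C)$, in particular whether it is bounded independently of $n$. The best bound known to us is due to Akopyan, Balitskiy and Grigorev. It is exactly the factor of Proposition \ref{prop:symm}.

\begin{proposition}[\cite{ABG}]\label{prop:ABG}
For every $C\in\K^n$ one has $\lambda_1(C)\le\frac{s(C)+1}2\le\frac{n+1}2$.
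\end{proposition}

Our main result replaces this factor by its logarithm.

\begin{thm}\label{thm:upper}
Let $C\in\K^n$, $s=s(C)$, and $k\in\N$. Then
\[
\lambda_k(C)\le1+\sum_{l=3}^{n+1}\frac2l\,\min\Bigl\{1,\frac{s+1}{l}\Bigr\}\le3+2\ln\frac{s+1}{2}.
\]
In particular, $\lambda_k(C)\le2\bigl(\frac12+\frac13+\dots+\frac1{n+1}\bigr)\le 2\ln(n+1)$.
\end{thm}

The harmonic sum improves on $\frac{n+1}2$ for all $n\ge5$. For $n=100$, for example, it gives $8.4$ instead of $50.5$. The next theorem shows that the logarithm cannot be removed from Theorem \ref{thm:upper}.

\begin{thm}\label{thm:lower}
For all $n,k\in\N$ and $s\in[1,n]$ there exists $C\in\K^n$ with $s(C)=s$ and
\[
\lambda_k(C)\ge\frac1{300}\,\ln\min\{k,s\}.
\]
This bound is attained by a family of translates of one homothet of $C$.
\end{thm}

Together, the two theorems determine the order of the worst-case factor when the multiplicity is large, in every dimension and for every asymmetry.

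\begin{cor}
Let $s\in[1,n]$ and $k\ge s$. Then
\[
\frac{1+\ln s}{301}\le\sup\{\lambda_k(C):C\in\K^n,\ s(C)=s\}\le3+2\ln s .
\]
\end{cor}

We do not decide whether $\lambda_1$ itself is bounded. Theorem \ref{thm:lower} shows that no argument which applies equally to all $k$ can give such a bound.

The second problem is Bang's. A \emph{plank} is the closed set between two parallel hyperplanes. Its \emph{relative width} with respect to $C$ is its width divided by the width of $C$ in the same direction. Bang \cite{Bang} asked whether planks covering $C$ must have total relative width at least $1$, and Ball \cite{Ball} proved this for symmetric $C$. Applying Ball's theorem to $C\cap(-C)$ and using Proposition \ref{prop:symm}, one obtains the lower bound $\frac2{s(C)+1}$ in general. We show that only the square root of this factor is lost.

\begin{thm}\label{thm:planks}
If finitely many planks cover $C\in\K^n$, then their total relative width is at least
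\[
\sqrt{\frac{2}{s(C)+1}}.
\]
\end{thm}

For $s(C)=1$ this is Ball's theorem, and the proof uses Ball's matrix inequality. Bakaev and Yehudayoff \cite{BY} recently proved the lower bound $\frac2{1+\sqrt n}$. Theorem \ref{thm:planks} is independent of the dimension. It is stronger than their bound whenever $s(C)<\frac{n-1}2+\sqrt n$, and otherwise it is weaker by a factor of less than $\sqrt2$. It does not settle Bang's question.

Neither upper estimate symmetrizes $C$. Both proofs work with the outer normals that certify an optimal containment. For Theorem \ref{thm:upper} we merge these normals two at a time, and a pigeonhole argument on caps bounds the loss in each step. This resembles the greedy analysis of node-weighted Steiner trees by Klein and Ravi \cite{KR}. The examples for Theorem \ref{thm:lower} are built from bumps on many scales, in the manner of the classical Takagi and Faber--Schauder series.

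We use the following notation. Let $[m]=\{1,\dots,m\}$, and let $e^1,\dots,e^n$ be the \emph{canonical basis} of $\R^n$. The \emph{convex hull} and the \emph{boundary} of $X$ are denoted by $\conv(X)$ and $\bd(X)$. For a compact convex set $K$ and $a\in\R^n$, the \emph{support function} is $h_K(a)=\max\{a^Tx:x\in K\}$ and the \emph{width function} is $w_K(a)=h_K(a)+h_K(-a)$. Thus $a^TK=\{a^Tx:x\in K\}$ is an interval of length $w_K(a)$.

\section{Preliminary results and lemmas}

We need two results from the literature. The first describes optimal containment.

\begin{proposition}[{\cite[Theorem 2.3]{BK}}]\label{prop:opt}
Let $K$ be compact and convex, let $C\in\K^n$, and suppose $K\subset^{opt}C$. Then there are $l\in\{2,\dots,n+1\}$, points $p^1,\dots,p^l\in K\cap\bd(C)$, and nonzero outer normals $u^j$ of $C$ at $p^j$ such that $0\in\conv\{u^1,\dots,u^l\}$.
\end{proposition}

The second is the inequality from which Ball derives the plank theorem, stated here after rescaling.

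\begin{proposition}[{\cite[proof of Theorem 2]{Ball}}]\label{prop:Ball}
Let $A\in\R^{m\times m}$ have all diagonal entries equal to $1$, and let $t\in\R^m$. Then there exists $\xi\in\R^m$ with $\sum_j\xi_j^2\le m$ and $|(A\xi)_i-t_i|\ge1$ for all $i\in[m]$.
\end{proposition}

Given $C\in\K^n$, we call $a^1,\dots,a^l\in\R^n$, $l\ge2$, a \emph{balanced system} for $C$ if
\[
\sum_{j=1}^la^j=0,\qquad\sum_{j=1}^lh_C(a^j)\le1,
\]
and no nonempty proper subfamily sums to zero. Since the $a^j$ sum to zero, this notion does not change when $C$ is translated.

\begin{lemma}\label{lem:dual}
Let $K$ be a compact convex set with at least two points, and let $C\in\K^n$. Then there is a balanced system $a^1,\dots,a^l$ for $C$ with $l\le n+1$ and
\[
\sum_{j=1}^lh_C(a^j)=1,\qquad\sum_{j=1}^lh_K(a^j)=R(K,C).
\]
\end{lemma}

\begin{proof}
Let $R=R(K,C)>0$ and choose $t$ with $K\subset^{opt}t+RC$. Among the normals given by Proposition \ref{prop:opt}, take an inclusion-minimal subfamily whose convex hull contains $0$. Suitable positive multiples $a^j$ of these normals sum to zero. By minimality, no nonempty proper subfamily of the $a^j$ does.

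The sum $\sum_jh_C(a^j)$ is positive, as one sees by moving an interior point of $C$ to the origin. We may therefore scale it to $1$. It remains to add the equations $h_K(a^j)=(a^j)^Tt+Rh_C(a^j)$.
\end{proof}

The asymmetry enters our upper estimates only through the following lemma.

\begin{lemma}\label{lem:system}
Let $a^1,\dots,a^l$ be a balanced system for $C\in\K^n$. Then
\begin{enumerate}[(i)]
\item $0<w_C(a^j)\le1$ for all $j\in[l]$,
\item $\sum_jw_C(a^j)\le s(C)+1$,
\item $\sum_j|(a^j)^Tv|\le2$ for all $v\in C-C$, and
\item if $l\ge3$, replacing two of the vectors by their sum gives a balanced system.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $C$ is Minkowski centered.

Each $a^j$ is nonzero, and $h_C(-a^j)\le\sum_{r\ne j}h_C(a^r)$ by subadditivity. This gives (i). Part (ii) follows from $h_C(-a^j)\le s(C)h_C(a^j)$.

For (iii), write $v=x-y$ with $x,y\in C$. Then
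\[
|(a^j)^Tv|\le\bigl(h_C(a^j)-(a^j)^Tx\bigr)+\bigl(h_C(a^j)-(a^j)^Ty\bigr),
\]
and we sum over $j$. Part (iv) follows again from the subadditivity of $h_C$.
\end{proof}

\section{Improving the covering factor for non-separable families}

Throughout this section, $K_i=x^i+\tau_iC$, $i\in[m]$, is a $k$-fold non-separable family, and
\[
P=\conv\bigcup_{i=1}^mK_i,\qquad T=\frac1k\sum_{i=1}^m\tau_i .
\]
For $a\ne0$ and $\delta\ge0$, let
\[
I(a,\delta)=\{i\in[m]:h_{K_i}(a)\ge h_P(a)-\delta\}.
\]
This set records the members that meet the cap of $P$ of depth $\delta$ in direction $a$. It is never empty. The first lemma shows that these members have large total size.

\begin{lemma}\label{lem:caps}
Let $a\neq0$ and $\delta\ge0$. Then
\begin{enumerate}[(i)]
\item $w_P(a)\le Tw_C(a)$, and $\tau_i\le T$ for all $i\in[m]$,
\item if $I(a,\delta)\ne[m]$, then $\displaystyle\sum_{i\in I(a,\delta)}\tau_i>\frac{k\delta}{w_C(a)}$.
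\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $a^TK_i$ have lengths $\tau_iw_C(a)$, and they cover every point of $a^TP$ at least $k$ times. Integration gives $kw_P(a)\le kTw_C(a)$. Since $\tau_iw_C(a)\le w_P(a)$, Part (i) follows.

If $I(a,\delta)\ne[m]$, there is $\delta'>\delta$ with $I(a,\delta')=I(a,\delta)$. Some member then lies strictly below the level $h_P(a)-\delta'$. Hence the interval $[h_P(a)-\delta',h_P(a)]$ is contained in $a^TP$. It is covered $k$ times by the intervals $a^TK_i$ with $i\in I(a,\delta)$. Therefore
\[
k\delta<k\delta'\le w_C(a)\sum_{i\in I(a,\delta)}\tau_i.\qedhere
\]
\end{proof}

We compare $P$ with $TC$ by means of the function
\[
g(a)=h_P(a)-Th_C(a).
\]
The next lemma says that every long balanced system contains two vectors on which $g$ is almost superadditive.

\begin{lemma}\label{lem:merge}
Let $a^1,\dots,a^l$ be a balanced system for $C$, and let $s=s(C)$. Then there are indices $j\ne r$ such that
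\[
g(a^j)+g(a^r)\le g(a^j+a^r)+\frac{2T}{l}\min\Bigl\{1,\frac{s+1}{l}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $\delta=T\big/\sum_j\frac1{w_C(a^j)}$. By Parts (i) and (ii) of Lemma \ref{lem:system} and the arithmetic-harmonic mean inequality,
\[
\sum_{j=1}^l\frac1{w_C(a^j)}\ge\max\Bigl\{l,\frac{l^2}{s+1}\Bigr\},
\qquad\text{so that}\qquad
\delta\le\frac Tl\min\Bigl\{1,\frac{s+1}l\Bigr\}.
\]

Suppose that the sets $I(a^j,\delta)$, $j\in[l]$, are pairwise disjoint. They are nonempty and $l\ge2$, so none of them equals $[m]$. Part (ii) of Lemma \ref{lem:caps} then yields the contradiction
\[
kT\ge\sum_{j=1}^l\ \sum_{i\in I(a^j,\delta)}\tau_i>k\delta\sum_{j=1}^l\frac1{w_C(a^j)}=kT.
\]
Hence there are $j\ne r$ and an index $i\in I(a^j,\delta)\cap I(a^r,\delta)$.

Let $\eta=h_C(a^j)+h_C(a^r)-h_C(a^j+a^r)\ge0$. Using $K_i=x^i+\tau_iC\subset P$ and $\tau_i\le T$, we obtain
\begin{align*}
h_P(a^j)+h_P(a^r)&\le h_{K_i}(a^j)+h_{K_i}(a^r)+2\delta\\
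&=h_{K_i}(a^j+a^r)+\tau_i\eta+2\delta\\
&\le h_P(a^j+a^r)+T\eta+2\delta .
\end{align*}
This is the inequality $g(a^j)+g(a^r)\le g(a^j+a^r)+2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Lemma \ref{lem:dual}, applied to $P$, gives a balanced system of at most $n+1$ vectors with
\[
\sum_jg(a^j)=R(P,C)-T.
\]
As long as the system has $l\ge3$ vectors, we replace the two vectors provided by Lemma \ref{lem:merge} by their sum. The new system is balanced by Part (iv) of Lemma \ref{lem:system}. In this step the sum of the values of $g$ decreases by at most $\frac{2T}l\min\{1,\frac{s+1}l\}$.

We end with a system $a,-a$, and Part (i) of Lemma \ref{lem:caps} gives
\[
g(a)+g(-a)=w_P(a)-Tw_C(a)\le0.
\]
Consequently,
\[
R(P,C)-T\le T\sum_{l=3}^{n+1}\frac2l\min\Bigl\{1,\frac{s+1}l\Bigr\},
\]
which is the first inequality of the theorem. The summands decrease in $l$, and $s+1\ge2$. Thus the sum is at most
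\[
\int_2^{s+1}\frac2x\,dx+\int_{s+1}^\infty\frac{2(s+1)}{x^2}\,dx=2\ln\frac{s+1}2+2 .
\]
Bounding the minimum by $1$ instead gives the last assertion.
\end{proof}

\begin{remark}
The proof uses only hyperplanes whose normals are partial sums of the initial system. If $C$ is a simplex, that system consists of its facet normals, and the partial sums are the facet normals of $\frac{C-C}2$. For simplices it therefore suffices to assume non-separability in the facet directions of the arithmetic mean.
\end{remark}

\section{Optimality of the logarithm}

We construct a bundle of curves that oscillate on $L$ different scales. Each scale uses its own coordinates and adds $1$ to the circumradius. On the other hand, one set of small bodies placed along the curves will block the hyperplanes on all scales at once.

Fix $L\in\N$ and consider the index set
\[
\mathcal J=\bigl\{(l,p,\sigma):\ 0\le l\le L-1,\ \ 0\le p\le4^l-1,\ \ \sigma\in\{0,1\}^l\bigr\},
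\]
where $l$ and $p$ are integers. It has $d=(8^L-1)/7$ elements. Let $n\ge d$ and label the first $d$ canonical basis vectors of $\R^n$ as $e^\iota$, $\iota\in\mathcal J$. Let $\Pi$ be the orthogonal projection onto their span, and put
\[
\Delta=\conv\bigl(\{0\}\cup\{-e^\iota:\iota\in\mathcal J\}\bigr).
\]
In the following three lemmas, $C\in\K^n$ is any body with
\begin{equation}\label{eq:C}
\Delta\subset C\qquad\text{and}\qquad\Pi(C)=\Delta .
\end{equation}

Let $\phi(t)=\sin^2(\pi t)$ for $t\in[0,1]$ and $\phi(t)=0$ otherwise. This function is continuously differentiable, $|\phi'|\le\pi$, and $\phi'$ has Lipschitz constant $2\pi^2$. For a word $\omega\in\{0,1\}^L$, let $\omega|_l$ consist of its first $l$ letters, and define the curve
\[
\gamma_\omega(t)=\sum_{l=0}^{L-1}\ \sum_{p=0}^{4^l-1}8^{-l}\,\phi(4^lt-p)\,e^{(l,p,\omega|_l)},\qquad t\in\R .
\]
It vanishes outside $(0,1)$. Let $G=4^{-L}\Z$. We write $\bar\gamma_\omega$ for the piecewise affine curve with nodes $G$ that agrees with $\gamma_\omega$ on $G$, and we set
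\[
X=\{\gamma_\omega(t):\omega\in\{0,1\}^L,\ t\in G\}.
\]
Then $0\in X$ and $|X|\le8^L$. Moreover, all curves $\bar\gamma_\omega$ lie in $\conv(X)$.

\begin{lemma}\label{lem:radius}
$R(\conv(X),C)\ge L$.
\end{lemma}

\begin{proof}
Let $X\subset z+\rho C$. Since $\Pi$ fixes $X$, we have $X\subset\Pi z+\rho\Delta$. Hence every $x\in X$ satisfies
\[
x_\iota\le z_\iota\quad\text{for all }\iota\in\mathcal J,\qquad\text{and}\qquad\sum_{\iota\in\mathcal J}(z_\iota-x_\iota)\le\rho.
\]
For $\iota=(l,p,\sigma)$, the point $t=(p+\frac12)4^{-l}$ belongs to $G$. If $\omega|_l=\sigma$, the $\iota$-coordinate of $\gamma_\omega(t)$ equals $8^{-l}$. Thus $z_\iota\ge8^{-l}$. There are $8^l$ indices with first entry $l$, so taking $x=0$ gives $\rho\ge\sum_\iota z_\iota\ge L$.
\end{proof}

The next lemma shows that a linear functional varies slowly along the curves wherever it is close to its maximum.

\begin{lemma}\label{lem:slope}
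Let $a\in\R^n$ with $w_C(a)=1$. Put $f_\omega=a^T\gamma_\omega$, $\bar f_\omega=a^T\bar\gamma_\omega$ and $F=\max_{x\in X}a^Tx$, and let $j\in\{0,\dots,L\}$.
\begin{enumerate}[(i)]
\item $F\le\frac87$. If $\omega|_j=\omega'|_j$, then $|f_\omega-f_{\omega'}|\le\frac27\,8^{-j}$ on $\R$.
\item Let $Q$ be the closed interval between two consecutive points of $G$. If $\bar f_\omega\ge F-4\cdot8^{-j}$ at some point of $Q$, then the slope of $\bar f_\omega$ on $Q$ is at most $70\cdot2^{-j}$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0,-e^\iota\in C$, we have $|a^Te^\iota|\le1$ for all $\iota\in\mathcal J$. Write $f_\omega=\sum_lf_{\omega,l}$ according to the outer sum in the definition of $\gamma_\omega$. The bumps within one $f_{\omega,l}$ have supports with disjoint interiors. Therefore
\[
|f_{\omega,l}|\le8^{-l},\qquad|f_{\omega,l}'|\le\pi2^{-l},
\]
and $f_{\omega,l}'$ has Lipschitz constant at most $2\pi^22^l$.

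\emph{(i)} We have $F\le\sum_{l\ge0}8^{-l}=\frac87$. If $\omega|_j=\omega'|_j$, then the summands with $l\le j$ coincide. The others contribute at most $2\sum_{l>j}8^{-l}=\frac278^{-j}$.

\emph{(ii)} For $|t-t'|\le4^{-j}$ we have
\begin{equation}\label{eq:hoelder}
|f_\omega'(t)-f_\omega'(t')|\le\sum_{l<j}2\pi^22^l4^{-j}+\sum_{l\ge j}2\pi2^{-l}\le33\cdot2^{-j}.
\end{equation}
As $\bar f_\omega$ is affine on $Q$, an endpoint $t_0\in G$ of $Q$ satisfies $f_\omega(t_0)\ge F-4\cdot8^{-j}$. Let $t_1=t_0\pm4^{-j}$, with the sign of $f_\omega'(t_0)$. Then $t_1\in G$, and \eqref{eq:hoelder} gives
\[
F\ge f_\omega(t_1)\ge F-4\cdot8^{-j}+4^{-j}\bigl(|f_\omega'(t_0)|-33\cdot2^{-j}\bigr).
\]
Hence $|f_\omega'(t_0)|\le37\cdot2^{-j}$. Since $Q$ has length $4^{-L}\le4^{-j}$, another application of \eqref{eq:hoelder} shows $|f_\omega'|\le70\cdot2^{-j}$ on $Q$. The slope of $\bar f_\omega$ on $Q$ is the average of $f_\omega'$ over $Q$.
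\end{proof}

Now put $\varepsilon=8^{-L}$ and $H=\frac{\varepsilon}{70}\Z\cap[0,1)$. Let $\mathcal F$ be the family consisting of
\begin{enumerate}[(a)]
\item the body $\bar\gamma_\omega(t)+\varepsilon C$ for each pair $(\omega,t)\in\{0,1\}^L\times H$, and
\item $2^L$ copies of $x+\varepsilon C$ for each $x\in X$.
\end{enumerate}
There are $70\cdot16^L$ members of type (a) and at most $16^L$ of type (b). So the ratios of all members add up to at most $71\cdot2^L$. The convex hull of their union is $\conv(X)+\varepsilon C$.

\begin{lemma}\label{lem:family}
The family $\mathcal F$ is $2^L$-fold non-separable.
\end{lemma}

\begin{proof}
Let $\{x:a^Tx=y\}$ be a hyperplane meeting $\conv(X)+\varepsilon C$, normalized by $w_C(a)=1$. A body $z+\varepsilon C$ meets this hyperplane if and only if $a^Tz$ lies in the interval
\[
W=[y-\varepsilon h_C(a),\,y+\varepsilon h_C(-a)],
\]
which has length $\varepsilon$. In particular, $W$ meets $a^T\conv(X)$.

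If $W$ contains $a^Tx$ for some $x\in X$, then the hyperplane meets $2^L$ members of type (b). Assume that this is not the case. Then $W$ lies in the interior of $a^T\conv(X)$, and $0\notin W$. After replacing $(a,y)$ by $(-a,-y)$ if necessary, we have, in the notation of Lemma \ref{lem:slope},
\[
W=[\alpha,\alpha+\varepsilon]\qquad\text{with}\qquad0<\alpha<\alpha+\varepsilon<F .
\]
Choose $\omega^*$ and $t^*\in G\cap(0,1)$ with $f_{\omega^*}(t^*)=F$.

Let $j$ be the smallest number in $\{0,\dots,L-1\}$ with $\frac278^{-j}\le F-\alpha-\varepsilon$, and let $j=L$ if there is none. We claim that
\begin{equation}\label{eq:depth}
\alpha\ge F-4\cdot8^{-j}
\end{equation}
and
\begin{equation}\label{eq:reach}
\bar f_\omega(t^*)\ge\alpha+\varepsilon\qquad\text{whenever }\omega|_j=\omega^*|_j.
\end{equation}
For $j=0$, inequality \eqref{eq:depth} follows from $F\le\frac87$. For $j\ge1$, the choice of $j$ gives
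\[
F-\alpha<\varepsilon+\tfrac27\,8^{-(j-1)}\le\tfrac{23}7\,8^{-j}.
\]
Inequality \eqref{eq:reach} follows from Part (i) of Lemma \ref{lem:slope} if $j<L$. If $j=L$, it holds because $\omega=\omega^*$.

Fix one of the $2^{L-j}$ words $\omega$ with $\omega|_j=\omega^*|_j$. Since $\bar f_\omega(0)=0<\alpha$, by \eqref{eq:reach} there is an interval $[t_1,t_2]\subset[0,t^*]$ such that
\[
\bar f_\omega(t_1)=\alpha,\qquad\bar f_\omega(t_2)=\alpha+\varepsilon,\qquad\bar f_\omega([t_1,t_2])=W.
\]
By \eqref{eq:depth} and Part (ii) of Lemma \ref{lem:slope}, the slopes of $\bar f_\omega$ on this interval are at most $70\cdot2^{-j}$ in absolute value. Thus $t_2-t_1\ge2^j\varepsilon/70$, and $[t_1,t_2)$ contains at least $2^j$ points of $H$. Each of them gives a member of type (a) that meets the hyperplane. Summing over $\omega$, we find at least $2^{L-j}\cdot2^j=2^L$ such members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
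Let $L=\lfloor\frac13\log_2\min\{k,s\}\rfloor$. Since $429\ln2<300$, it suffices to find a body $C$ with $s(C)=s$ and a family showing
\[
\lambda_k(C)\ge\frac{L+1}{143}.
\]
If $L\le142$, we take any body of asymmetry $s$ and $k$ copies of it. So let $L>142$. Note that $2^L\le k$ and $d<8^L\le s\le n$.

The product $\Delta\times[-1,1]^{n-d}$ has asymmetry $d$, and the simplex $\conv\{0,-e^1,\dots,-e^n\}$ has asymmetry $n$. Both satisfy \eqref{eq:C}, and so do all their Minkowski convex combinations. By continuity, one of these combinations $C$ has $s(C)=s$.

Take $\lceil k/2^L\rceil\le2k/2^L$ copies of each member of $\mathcal F$. By Lemma \ref{lem:family}, the resulting family of translates of $\varepsilon C$ is $k$-fold non-separable. Its ratios add up to at most $142\,k$. Since $0\in C$, the convex hull of its union contains $X$. By Lemma \ref{lem:radius}, this hull has circumradius at least $L$. Hence
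\[
\lambda_k(C)\ge\frac L{142}\ge\frac{L+1}{143}.\qedhere
\]
\end{proof}

\section{Improving the plank bound}

Proposition \ref{prop:Ball} finds an uncovered point in an ellipsoid generated by chords of $C$. The next lemma places this ellipsoid inside a homothet of $C$. It is allowed to choose the center, which need not be a Minkowski center.

\begin{lemma}\label{lem:ellipsoid}
Let $C\in\K^n$, let $v^1,\dots,v^m\in(C-C)\setminus\{0\}$, and put
\[
E=\Bigl\{\sum_{i=1}^m\xi_iv^i:\sum_{i=1}^m\xi_i^2\le m\Bigr\}.
\]
Then $R(E,C)\le m\sqrt{2(s(C)+1)}$.
\end{lemma}

\begin{proof}
For every $a\in\R^n$ we have $|a^Tv^i|\le w_C(a)$, and therefore
\[
h_E(a)^2=m\sum_{i=1}^m(a^Tv^i)^2\le m\,w_C(a)\sum_{i=1}^m|a^Tv^i|.
\]
Let $a^1,\dots,a^l$ be the system given by Lemma \ref{lem:dual} for $E$ and $C$. The Cauchy--Schwarz inequality and Parts (ii) and (iii) of Lemma \ref{lem:system} yield
\begin{align*}
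R(E,C)^2=\Bigl(\sum_{j=1}^lh_E(a^j)\Bigr)^2
&\le m\Bigl(\sum_{j=1}^lw_C(a^j)\Bigr)\Bigl(\sum_{i=1}^m\sum_{j=1}^l|(a^j)^Tv^i|\Bigr)\\
&\le m\,(s(C)+1)\cdot2m.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planks}]
First suppose that $C$ is covered by $m$ planks of the same relative width $\beta>0$. Write them as
\[
\bigl\{x:|(u^i)^Tx-t_i|\le\tfrac\beta2\bigr\},\qquad w_C(u^i)=1,\quad i\in[m].
\]
Choose $v^i\in C-C$ with $(u^i)^Tv^i=1$, and define $E$ as in Lemma \ref{lem:ellipsoid}.

Assume that $R(E,C)<2/\beta$. Then $c+\rho E\subset C$ for some $c\in\R^n$ and $\rho>\beta/2$. We apply Proposition \ref{prop:Ball} to the matrix with entries $(u^i)^Tv^j$ and to the numbers $(t_i-(u^i)^Tc)/\rho$. It provides a point
\[
x=c+\rho\sum_{j=1}^m\xi_jv^j\in c+\rho E\subset C
\]
with $|(u^i)^Tx-t_i|\ge\rho>\beta/2$ for all $i\in[m]$. This point is not covered, a contradiction. Hence Lemma \ref{lem:ellipsoid} gives $2/\beta\le m\sqrt{2(s(C)+1)}$, that is,
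\[
m\beta\ge\sqrt{\frac2{s(C)+1}}.
\]

Now let $C$ be covered by planks of relative widths $\beta_1,\dots,\beta_r$. For any $\beta>0$, the $i$-th plank is covered by $\lfloor\beta_i/\beta\rfloor+1$ planks of relative width $\beta$. The first case shows
\[
\beta_1+\dots+\beta_r+r\beta\ge\sqrt{\frac2{s(C)+1}},
\]
and letting $\beta\to0$ completes the proof.
\end{proof}

\end{document}
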